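\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}
\numberwithin{equation}{section}
\newenvironment{pf}{\par\noindent{\sc Proof.}\ }{\qed\par\medskip}
\newcommand{\remark}{\noindent{\bf Remark.\ }}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bo}{\mathfrak b}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\sfk}{\mathsf k}
\newcommand{\A}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\R}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\wt}{\widetilde}
\newcommand{\ten}{\otimes}
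\newcommand{\fml}{[\![\hbar]\!]}
\newcommand{\Mns}[1]{\mathsf{Mns}(#1)}
\newcommand{\iip}[2]{\langle #1,#2\rangle}
\newcommand{\intDY}[1]{\mathsf{DY}^{\hbar,\mathsf{int},0}_{#1}}
\newcommand{\aand}{\qquad\text{and}\qquad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\title[Coxeter structures and reduction to rank one]
{Uniqueness of Coxeter structures\\ by reduction to rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a diagrammatic or extended symmetrisable Kac--Moody algebra.
A theorem of Appel and Toledano Laredo asserts that two universal braided
Coxeter structures on integrable, highest weight $\g$--modules differ by a
twist, which is unique up to a unique gauge. We give a short proof of this
result, which involves no cohomology. The Yang--Baxter equation on the
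two--dimensional representation of $\sltwo$ attaches to such a structure a
canonical deformation of the Chevalley generators of $\g$, and the twist is
the operator which matches two such deformations. We also show that the
theorem requires two normalisations which its original statement leaves
implicit, and that these suffice.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

Let $\g$ be a symmetrisable Kac--Moody algebra with Dynkin diagram $D$,
which is diagrammatic or extended in the sense of \cite{ATL1,ATL2}. Each
subdiagram $B\subseteq D$ then determines a subalgebra $\g_B$, with negative
Borel subalgebra $\bo_B$. A braided Coxeter structure consists of a braided
tensor structure on the integrable modules over each $\g_B$, of coherent
tensor structures on the restriction functors, and of local monodromies
$S_i$ labelled by the vertices of $D$. Both the quantum group $U_\hbar\g$
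\cite{ATL1} and the Casimir connection of $\g$ \cite{ATL3} give rise to one.
Appel and Toledano Laredo compare the two by means of a uniqueness theorem,
which is the main result of \cite{ATL2}.

\subsection{}

For $\g$ semisimple, uniqueness is due to Toledano Laredo \cite{TL1,TL2}, who
derived it from Hochschild and Dynkin diagram cohomology. The argument of
\cite{ATL2}, which is to our knowledge the only one available in general,
takes place in a refinement of Enriquez's universal algebras \cite{E1}. It
requires a description of the morphisms in several {\sf PROP}s, a PBW theorem
for each of them, the cohomology of Schur bifunctors, a universal form of
Drinfeld's uniqueness of associators, and an extension of Enriquez's theorem
on the kernel of the Schouten bracket \cite{E2}.

The purpose of this paper is to prove the following without any of these tools.

\begin{theorem}
Let $\cC,\wt\cC$ be universal braided Coxeter structures on the categories
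$\{\intDY{\bo_B}\}_{B\subseteq D}$ of integrable deformation Drinfeld--Yetter
modules.
\begin{enumerate}
\item There is a twist which carries $\cC$ to $\wt\cC$ if, and only if,
\begin{itemize}
\item[(a)] $\cC$ and $\wt\cC$ have the same classical $r$--matrices, and
\item[(b)] their local monodromies agree on one--dimensional modules.
\end{itemize}
\item Any two such twists are related by a unique gauge.
\end{enumerate}
\end{theorem}

\subsection{}

Conditions (a) and (b) are not listed in \cite[Thm.~15.14]{ATL2}, though its
proof relies on both. The first enters at the start of the proof of
\cite[Thm.~7.7]{ATL2}, where the antisymmetric part of the linear term of a
twist is taken to be the standard one. The second is needed for
\cite[Lemma~15.13]{ATL2}, and is vacuous when the rank one subalgebras of $\g$
are equal to $\sltwo$. We show by example in \ref{ss:examples} that neither is
automatic. Since they are necessary, the theorem above covers every pair of
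structures for which the conclusion of \cite[Thm.~15.14]{ATL2} holds.

Our twists and gauges are natural transformations of weight zero on the
categories which occur in the statement, that is on integrable modules. The
twist cannot in general be chosen to be universal (see \ref{ss:examples}), and
the one in \cite{ATL2} is presented as the product of a universal twist and of
exponentials of Cartan elements. We do not recover this description. Nor do we
reprove the intermediate result \cite[Thm.~13.4]{ATL2}, which concerns the
universal algebras themselves, and therefore non--integrable modules too.

\subsection{}

The proof runs as follows. In rank one, the $R$--matrix of a braided Coxeter
structure acts on $\sfk^2\ten\sfk^2$ by a solution of the Yang--Baxter equation
of weight zero. A single entry of that equation shows that this solution is
triangular, and this produces skew--primitive deformations $X_i^\pm$ of
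$e_i,f_i$. The De Concini--Procesi associators allow us to regard all $X_i^\pm$
as endomorphisms of one fibre functor. For $i\neq j$, the commutator
$[X_i^+,X_j^-]$ is again skew--primitive, and vanishes because
$\alpha_i-\alpha_j$ is not a root. The commutation relations obtained in this
way determine the action of the $X_i^\pm$ on a simple module up to conjugation.
The conjugating operator is the twist, and the freedom to rescale it on each
simple module is the gauge.

Besides the basic properties of Kac--Moody algebras and of twisting, we use
only one result from the literature, namely the complete reducibility of
integrable modules in category $\cO$.

\subsection{}

Several ingredients of this argument have appeared before. Kazhdan and Lusztig
realise the generators of a quantum group of finite type as endomorphisms of a
fibre functor on Drinfeld's category \cite{KL} (see also \cite{NT1}). Reading
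generators off the entries of an $R$--matrix is the method of Faddeev,
Reshetikhin and Takhtajan \cite{FRT}, which Xu has applied to Stokes matrices
for $\mathfrak{gl}_n$ \cite{Xu}. The comparison of highest weight modules in
\ref{ss:conj} is in the spirit of \cite{L}. Lemma \ref{ss:prim} is a variant of
a result of Mokler \cite{M}, and its proof exploits the Casimir tensor in the
manner of \cite{PK}. The observation that two local monodromies differ by a
group--like element underlies their treatment in \cite{TL2,ATL2}. Finally, part
(2) of the theorem is akin to the uniqueness of Drinfeld's twist proved by
Neshveyev and Tuset for $\g$ semisimple \cite{NT2}. What appears to be new is
the use of the Coxeter structure itself to reduce the problem to rank one.

\subsection{Outline of the paper}

Section \ref{s:int} describes the natural endomorphisms of integrable modules,
and the primitive ones among them. Section \ref{s:cox} recalls braided Coxeter
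structures, and isolates the one consequence of universality which we need. The
elements $X_i^\pm$ are constructed in Section \ref{s:one} in rank one, and in
Section \ref{s:gen} in general. The theorem is proved in Section \ref{s:main}.

\section{Integrable modules}\label{s:int}

In this section, we introduce the algebras in which all our computations take
place, and determine their primitive elements. The ground field $\sfk$ has
characteristic zero.

\subsection{Kac--Moody algebras}

Let $\g$ be the Kac--Moody algebra of a symmetrisable generalised Cartan matrix,
defined from a realisation $(\h,\{\alpha_i\},\{h_i\})$ which need not be minimal.
Let $e_i,f_i$ be its Chevalley generators, and $\iip\cdot\cdot$ a non--degenerate,
symmetric invariant form on $\g$.

We assume given, for each $B\subseteq D$, a non--degenerate subspace
$\h_B\subseteq\h$ containing $\{h_i\}_{i\in B}$, such that the subalgebras $\g_B$
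generated by $\h_B$ and $\{e_i,f_i\}_{i\in B}$ satisfy
\[\g_\emptyset=0,\qquad \g_{B'}\subseteq\g_B\ \text{ if }B'\subseteq B,\qquad
\g_{B_1\sqcup B_2}=\g_{B_1}\oplus\g_{B_2}\]
Here and below, $B_1\sqcup B_2$ is a union of disjoint subdiagrams which are not
joined by an edge. This setting includes the extended and the Cartan diagrammatic
Kac--Moody algebras of \cite[\S15.2, \S15.15]{ATL2}.

Write $\g_B=\n_B^-\oplus\h_B\oplus\n_B^+$ and $\bo_B=\n_B^-\oplus\h_B$. Let
$t_\gamma\in\h_B$ correspond to $\gamma\in\h_B^*$ under the form, and set
$d_i=\iip{\alpha_i}{\alpha_i}/2$ and $t_i=t_{\alpha_i}=d_ih_i$.

\subsection{Complete reducibility}

An integrable Drinfeld--Yetter module over $\bo_B$ \cite[\S15.11]{ATL2} amounts
to an $\h_B$--diagonalisable $\g_B$--module on which $\{e_i,f_i\}_{i\in B}$ act
locally nilpotently, and each vector of which is killed by almost all positive
root spaces. We simply call such a module \emph{integrable}. This property is
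preserved by tensor products and by restriction.

Let $P_B^+$ be the set of $\lambda\in\h_B^*$ such that
$\lambda(h_i)\in\mathbb Z_{\geqslant0}$ for all $i\in B$, and $L(\lambda)$ the
simple module with highest weight vector $v_\lambda$. By \cite[Thm.~10.7]{K}, an
integrable module in category $\cO$ is a direct sum of modules $L(\lambda)$,
$\lambda\in P_B^+$. A standard argument (cf.\ \cite[\S3.8]{K}) extends this as
follows.

\begin{lemma}
Every integrable $\g_B$--module is a direct sum of modules $L(\lambda)$,
$\lambda\in P^+_B$.
\end{lemma}
\begin{pf}
A weight vector $v$ is killed by the ideal of $\n_B^+$ spanned by the root spaces
of large height. Thus, $\n_B^+$ acts on $W=U\n_B^+v$ through a finite--dimensional
quotient $\mathfrak a$. The span of the elements of $\mathfrak a$ which act locally
nilpotently on $W$ contains the $e_i$, and is stable under $\exp(c\ad e_i)$ for all
$c\in\sfk$, hence under $\ad e_i$. It is therefore equal to $\mathfrak a$, and
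$\dim W<\infty$ by the PBW theorem. It follows that $v$ generates a module in
category $\cO$.
\end{pf}

\subsection{The algebras $\cU_B^n$}\label{ss:alg}

The objects of $\intDY{\bo_B}$ are the topologically free $\sfk\fml$--modules with
an action of $\g_B$ which is integrable modulo each power of $\hbar$. By complete
reducibility, they are of the form $W\fml$, with $W$ integrable. The endomorphisms
of the $n$--fold forgetful functor therefore form the algebra
\[\cU_B^n=\A_B^n\fml\qquad\text{where}\qquad
\A_B^n=\prod_{\lambda_1,\dots,\lambda_n\in P_B^+}
\End_\sfk\big(L(\lambda_1)\ten\cdots\ten L(\lambda_n)\big)\]
We omit $n$ if it is $1$, and use the customary leg notation. In particular,
$\Delta(x)\in\cU^2_B$ is the action of $x\in\cU_B$ on a tensor product. For
$B'\subseteq B$, we regard elements of $\cU_{B'}^n$ as elements of $\cU_B^n$ by
restriction of modules. The \emph{leading term} of a non--zero element of $\cU_B^n$
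is its first non--zero coefficient.

Weights and invariance in $\cU^n_B$ refer to the commutator with the diagonal
action. An element $x$ of weight zero acts on
$v_{\lambda_1}\ten\cdots\ten v_{\lambda_n}$ by a scalar, denoted
$x(\lambda_1,\dots,\lambda_n)$. We call $x$ \emph{normalised} if it has weight zero,
is equal to $1$ modulo $\hbar$, and acts as the identity whenever one of the $n$
modules is trivial.

The following consequences of naturality will be used without mention.
\begin{itemize}
\item A $\g_{B'}$--invariant element of $\cU_B$ (resp.\ $\cU^2_B$) commutes with
$\cU_{B'}$ (resp.\ $\Delta(\cU_{B'})$), and similarly in the presence of further legs.
\item The orthogonal complement of $\h_{B'}$ in $\h_B$ commutes with $\g_{B'}$, so
that elements of $\cU_{B'}^n$ of weight $0$ or $\pm\alpha_i$, $i\in B'$, keep their
weight in $\cU_B^n$.
\item The algebras $\cU_{B_1}^n$ and $\cU_{B_2}^n$ commute in $\cU^n_{B_1\sqcup B_2}$.
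\end{itemize}
Let $\Omega_B\in\A_B^2$ be the canonical element of the form on $\g_B$. One has
$2\Omega_B=\Delta(C)-C\ten1-1\ten C$, where the Casimir operator $C$ acts by a scalar
on each $L(\lambda)$ \cite[\S2.6]{K}. Thus, $\Omega_B$ is $\g_B$--invariant, and
commutes with all $\g_B$--invariant elements of $\cU_B^2$.

\subsection{Primitive elements}\label{ss:prim}

\begin{lemma}
Let $x\in\A_B$ be of weight $\gamma$, and such that $\Delta(x)=x\ten1+1\ten x$.
\begin{enumerate}
\item If $\gamma\neq0$, then $x$ is an element of $\g_B$ of weight $\gamma$.
\item If $\gamma=0$, and $x(\lambda)=0$ for all $\lambda\in P^+_B$, then $x=0$.
\end{enumerate}
\end{lemma}
\begin{pf}
(1) Since $\Omega_B$ is invariant, $[x\ten1+1\ten x,\Omega_B]=0$. The component of
this identity which preserves the weight of the second factor reads
\[x\ten t_\gamma=\sum_s x_s\ten[x,x^s]\]
where $\{x_s\},\{x^s\}$ are dual bases of the (possibly zero) subspaces of $\g_B$
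of weights $\gamma,-\gamma$. Now apply the second factor to a vector $v_\lambda$
with $\iip\lambda\gamma\neq0$.

(2) By (1), $[x,f_i]=c_if_i$ for some $c_i\in\sfk$. If $\lambda(h_i)>0$, then
$f_iv_\lambda\ten v_\lambda-v_\lambda\ten f_iv_\lambda$ is a non--zero highest weight
vector, on which $x$ acts by $c_i$. Thus, $c_i=0$, and $x$ vanishes on every
$L(\mu)=U\n_B^-v_\mu$.
\end{pf}

\begin{corollary}
If $\rho\in\A_B^2$ is $\g_B$--invariant, $\rho_{1,23}=\rho_{12}+\rho_{13}$, and
$\rho(\lambda,\mu)=0$ for all $\lambda,\mu\in P^+_B$, then $\rho=0$.
\end{corollary}
\begin{pf}
Let $L(\lambda)^*$ be the restricted dual of $L(\lambda)$, and $v_\lambda^*$ its
lowest weight vector. The matrix coefficients of $\rho$ in the first leg define a
linear map $L(\lambda)^*\ten L(\lambda)\to\A_B$, which intertwines the action of
$\g_B$ with the commutator. It kills $v_\lambda^*\ten v_\lambda$ by part (2) of the
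lemma. This vector generates $v_\lambda^*\ten L(\lambda)$ under $\n_B^-$, and
therefore $L(\lambda)^*\ten L(\lambda)$ under $\g_B$.
\end{pf}

\section{Braided Coxeter structures}\label{s:cox}

In this section, we spell out the definitions of \cite[\S13--15]{ATL2} in terms of
the algebras $\cU_B^n$.

\subsection{Nested sets}

For $B'\subseteq B$, let $\Mns{B,B'}$ be the set of maximal nested sets on $B$
relative to $B'$, and $\Mns B=\Mns{B,\emptyset}$ \cite[\S11]{ATL2}. Only their formal
properties matter here. These sets are non--empty, and $\Mns{B,B}$ and $\Mns{\{i\}}$
have one element. We write $i$ for $\{i\}$, and for the element of $\Mns{\{i\}}$.
There are associative and mutually compatible unions
\begin{align*}
\Mns{B',B''}\times\Mns{B,B'}&\to\Mns{B,B''},&(\F',\F)&\mapsto\F'\cup\F\\
\Mns{B_1,B_1'}\times\Mns{B_2,B_2'}&\to\Mns{B_1\sqcup B_2,B_1'\sqcup B_2'},
&(\F_1,\F_2)&\mapsto\F_1\sqcup\F_2
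\end{align*}
the second of which is bijective.

A family $\{x_\F\}$ is \emph{factorised} if $x_{\F'\cup\F}=x_{\F'}x_\F$ and
$x_{\F_1\sqcup\F_2}=x_{\F_1}x_{\F_2}$. The same term applies to a family
$\{x_{\cG\F}\}$, unions being taken in both indices, and to a family $\{x_B\}$ such
that $x_{B_1\sqcup B_2}=x_{B_1}x_{B_2}$.\footnote{The order of the factors in
$x_{\F'}x_\F$, and the exponent of $a_B$ in the gauging of $F_B$ in \ref{ss:twist},
are those imposed by the composition of tensor functors in \cite[\S14]{ATL2}. They
are printed the other way round in \cite[\S13.1, \S13.3]{ATL2}.}

\subsection{The definition}

For $u\in\cU_B$, $J\in\cU_B^2$ and $\Phi\in\cU^3_B$ invertible, set
\[u\star J=(u\ten u)\,J\,\Delta(u)^{-1}\aand
\Phi_J=J_{23}J_{1,23}\,\Phi\,J_{12,3}^{-1}J_{12}^{-1}\]
A \emph{braided Coxeter structure} $\cC=(\Phi_B,J_\F,\Upsilon_{\cG\F},S_i)$ of weight
zero consists of the following data, the first three of which are factorised.
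\begin{itemize}
\item {\bf Associators.} Invariant elements $\Phi_B\in1+\hbar^2\cU_B^3$ which satisfy
$(\Phi_B)_{321}=\Phi_B^{-1}$, the pentagon relation, and the hexagon relations with
respect to $R_B=e^{\hbar\Omega_B/2}$. One of the latter reads
\begin{equation}\label{eq:hex}
R_{1,23}=\Phi_{231}^{-1}R_{13}\Phi_{213}R_{12}\Phi_{123}^{-1}
\end{equation}
\item {\bf Relative twists.} For $\F\in\Mns{B,B'}$, a normalised, $\g_{B'}$--invariant
element $J_\F\in\cU_B^2$ such that $(\Phi_B)_{J_\F}=\Phi_{B'}$.
\item {\bf De Concini--Procesi associators.} For $\F,\cG\in\Mns{B,B'}$, a normalised,
$\g_{B'}$--invariant element $\Upsilon_{\cG\F}\in\cU_B$ such that
$J_\cG=\Upsilon_{\cG\F}\star J_\F$ and
$\Upsilon_{\cH\cG}\Upsilon_{\cG\F}=\Upsilon_{\cH\F}$.
\item {\bf Local monodromies.} Elements
$S_i=\exp(e_i)\exp(-f_i)\exp(e_i)\,\underline S_i$ of $\cU_i$, with $\underline S_i$
of weight zero and equal to $1$ modulo $\hbar$, which satisfy the braid relations and
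the coproduct identity
\begin{equation}\label{eq:copS}
J_i\,\Delta(S_i)\,J_i^{-1}=J_i\,(R_i)_{21}\,(J_i)_{21}^{-1}\,(S_i\ten S_i)
\end{equation}
\end{itemize}
The braid relations will play no role.

\subsection{Twists and gauges}\label{ss:twist}

A \emph{twist} $(u,F)$ is a pair of factorised families of normalised elements, where
$u_\F\in\cU_B$ is $\g_{B'}$--invariant for $\F\in\Mns{B,B'}$, and $F_B\in\cU_B^2$ is
$\g_B$--invariant and symmetric. It carries $\cC$ to
$\wt\cC=(\wt\Phi_B,\wt J_\F,\wt\Upsilon_{\cG\F},\wt S_i)$ if\footnote{In
\cite[\S13.2]{ATL2}, the linear term of $F_B$ is also required to be a Hochschild
cocycle. This is the first equation in \eqref{eq:tw} modulo $\hbar^2$.}
\begin{equation}\label{eq:tw}
\wt\Phi_B=(\Phi_B)_{F_B},\qquad
\wt J_\F=F_{B'}\,(u_\F\star J_\F)\,F_B^{-1},\qquad
\wt\Upsilon_{\cG\F}=u_\cG\Upsilon_{\cG\F}u_\F^{-1}
\end{equation}
and $\wt S_i=u_iS_iu_i^{-1}$. A \emph{gauge} is a factorised family of normalised,
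$\g_B$--invariant elements $a_B\in\cU_B$. It replaces $u_\F$ by
$a_{B'}u_\F a_B^{-1}$, and $F_B$ by $a_B^{-1}\star F_B$. Note that $\Phi_\emptyset$,
$F_\emptyset$ and $a_\emptyset$ are equal to $1$.

\subsection{Twisted coproducts}

For $\F\in\Mns B$, set
\[\Delta_\F=\Ad(J_\F)\circ\Delta\aand \R_\F=(J_\F)_{21}\,R_B\,J_\F^{-1}\]
Twisting preserves the axioms of a quasitriangular quasibialgebra \cite{D}. Since
$J_\F$ carries $\Phi_B$ to $1$, the normalised element $\R=\R_\F$ satisfies
\begin{gather}
(\Delta_\F\ten\id)(\R)=\R_{13}\R_{23},\qquad
(\id\ten\Delta_\F)(\R)=\R_{13}\R_{12}\label{eq:cable}\\
\R_{12}\R_{13}\R_{23}=\R_{23}\R_{13}\R_{12}\label{eq:YB}
\end{gather}
If a twist $(u,F)$ satisfies \eqref{eq:tw}, then, since $F_B$ commutes with $R_B$,
\begin{equation}\label{eq:transport}
\wt\Delta_\F\circ\Ad(u_\F)=\Ad(u_\F\ten u_\F)\circ\Delta_\F
\aand
\wt\R_\F=\Ad(u_\F\ten u_\F)(\R_\F)
\end{equation}
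In the same way, $\Ad(\Upsilon_{\cG\F})$ carries $(\Delta_\F,\R_\F)$ to
$(\Delta_\cG,\R_\cG)$. In particular, the coefficient $r_B$ of $\hbar$ in $\R_\F$ is
independent of $\F$. The $r_B$ are the \emph{classical $r$--matrices} of $\cC$, and
satisfy $r_B+(r_B)_{21}=\Omega_B$.

\subsection{Universal structures}\label{ss:univ}

The structure $\cC$ is \emph{universal} if $\Phi_B,J_\F,\Upsilon_{\cG\F}$ come from
a solution of the same equations in the universal algebras of \cite[\S12.11]{ATL2}.
By definition, an element of these algebras acts on $W_1\ten\cdots\ten W_n$ as a
series $x=\sum_N\hbar^Nx_N$, where $x_N$ is a linear combination of diagrams built
from
\begin{itemize}
\item permutations, and the bracket and cobracket of $\bo_B$,
\item the projections of $\bo_B$ onto its root spaces and onto the subspaces
$\h_{B'}$,
\item the actions $\bo_B\ten W_k\to W_k$ and the coactions $W_k\to\bo_B\ten W_k$,
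\end{itemize}
and the total number of cobrackets and coactions in each diagram is $N$. All these
maps commute with $\h_B$, so that $x$ has weight zero. Beyond this, we only need the
following.

\begin{lemma}
If $\cC$ is universal then, for any $\F\in\Mns B$ and $i\in D$,
\[\R_\F(\lambda,\mu)=e^{\hbar\, r_B(\lambda,\mu)}\aand
r_i(\lambda,\mu)=\iip\lambda\mu/2\]
\end{lemma}
\begin{pf}
The maps listed above descend to the quotients $\bo_B/\n_B^-=\h_B$ and
$L(\lambda)/\n_B^-L(\lambda)=\sfk$. There, the bracket and cobracket vanish, the
action is given by $\lambda$, and the coaction by a fixed multiple of $t_\lambda$.
Thus, $x_N(\lambda_1,\dots,\lambda_n)$ is a linear combination of products of $N$
factors $\lambda_k(p\,t_{\lambda_l})$, where $p$ is a product of projections onto
subspaces $\h_{B'}$.

It follows that the coefficient of $\hbar^N$ in $\log\R_\F(\lambda,\mu)$ is multiplied
by $4^N$ when $\lambda$ and $\mu$ are doubled. On the other hand,
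$\log\R_\F(\lambda,\mu)$ is biadditive by \eqref{eq:cable}, so that only $N=1$
contributes.

If $B=\{i\}$, each $p$ is $0$ or $1$. The coefficient of $\hbar$ in $J_i(\lambda,\mu)$
is then a combination of $\iip\lambda\lambda$, $\iip\lambda\mu$ and $\iip\mu\mu$,
which vanishes if $\lambda=0$ or $\mu=0$. It is therefore symmetric, and
$r_i(\lambda,\mu)=\Omega_i(\lambda,\mu)/2=\iip\lambda\mu/2$.
\end{pf}

\section{Rank one}\label{s:one}

In this section, we attach deformations $X_i^\pm\in\cU_i$ of $e_i,f_i$ to a universal
braided Coxeter structure. The vertex $i$ is fixed and dropped from the notation,
and we write $\Delta_J$ for the twisted coproduct $\Delta_i$.

\subsection{Basic modules}\label{ss:basic}

The Lie algebra $\g_i$ is the sum of $\sltwo$ and of its centre. Let $V=L(\alpha/2)$,
with basis $v_+=v_{\alpha/2}$ and $v_-=fv_+$. Call a module \emph{basic} if it is
$V$ or is one--dimensional. Since $J$ is normalised,
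\begin{equation}\label{eq:w}
w:=J(v_+\ten v_--v_-\ten v_+)=w_+\,v_+\ten v_--w_-\,v_-\ten v_+
\end{equation}
for some invertible $w_\pm\in\sfk\fml$.

\begin{lemma}\hfill
\begin{enumerate}
\item If $\Delta_J(Z)=G\ten Z+Z\ten G'$ for some $G,G'\in\cU$, and $Z$ vanishes on
basic modules, then $Z=0$.
\item If $g\in\cU$ has weight zero, satisfies $\Delta_J(g)=g\ten g$, fixes $v_+$, and
acts as $1$ on one--dimensional modules, then $g=1$.
\end{enumerate}
\end{lemma}
\begin{pf}
(1) $Z$ vanishes on all tensor products of basic modules, and every $L(\lambda)$ is a
summand of one of these.

(2) The vector $J^{-1}w$ is $\g_i$--invariant, so that $g\ten g$ fixes $w$. Hence,
$g$ fixes $v_-$, and (1) applies to $Z=g-1$.
\end{pf}

\subsection{Triangularity}\label{ss:tri}

Let $E_{ab}\in\End(V)$, $a,b\in\{+,-\}$, be the matrix units, so that $e=E_{+-}$ and
$f=E_{-+}$ on $V$. Define $\ell_{ab}\in\cU$ by writing the action of $\R$ on $V\ten W$
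as $\sum_{a,b}E_{ab}\ten\ell_{ab}$. By \eqref{eq:cable},
\begin{equation}\label{eq:ell}
\Delta_J(\ell_{ab})=\ell_{+b}\ten\ell_{a+}+\ell_{-b}\ten\ell_{a-}
\end{equation}
The elements $\ell_{\pm\pm}$ have weight zero. The elements $\ell_{-+},\ell_{+-}$ are
divisible by $\hbar$ and have weights $\alpha,-\alpha$. They therefore vanish on
one--dimensional modules, and act on $V$ as $y_+e$ and $y_-f$ respectively, for some
$y_\pm\in\hbar\sfk\fml$. Since $r+r_{21}=\Omega$,
\begin{equation}\label{eq:y}
y_++y_-=d\hbar\mod\hbar^2
\end{equation}

\begin{lemma}
Exactly one of $\ell_{-+},\ell_{+-}$ is zero, and $\ell_{\pm\pm}=e^{\pm\hbar t/4}$.
\end{lemma}
\begin{pf}
There are invertible $p,p_\pm\in\sfk\fml$ such that
\[\R(v_+\ten v_+)=p\,v_+\ten v_+\aand
\R(v_\pm\ten v_\mp)=p_\pm\,v_\pm\ten v_\mp+y_\pm\,v_\mp\ten v_\pm\]
Apply \eqref{eq:YB} to $v_-\ten v_+\ten v_+$, and take the coefficient of
$v_+\ten v_-\ten v_+$. This gives
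\[p\,p_-y_-=p\,p_-y_-+p_-y_+y_-\]
so that $y_+y_-=0$. The first claim follows from \eqref{eq:ell}, \eqref{eq:y} and
Lemma \ref{ss:basic} (1).

By \eqref{eq:ell}, we now have $\Delta_J(\ell_{++})=\ell_{++}\ten\ell_{++}$. Moreover,
$\ell_{++}(\lambda)=\R(\alpha/2,\lambda)=e^{\hbar\lambda(t)/4}$ by Lemma \ref{ss:univ}.
Thus, $\ell_{++}e^{-\hbar t/4}=1$ by Lemma \ref{ss:basic} (2). Finally,
$\R_{13}\R_{23}=J_{12}\R_{12,3}J_{12}^{-1}$ is the identity on $w\ten W$. Its component
along $v_+\ten v_-$ yields $w_+\ell_{++}\ell_{--}-w_-\ell_{+-}\ell_{-+}=w_+$, that is
$\ell_{++}\ell_{--}=1$.
\end{pf}

Let $\epsilon=\pm$ be the sign such that $y_\epsilon\neq0$, and set
$K=e^{\epsilon\hbar t/4}$. By \eqref{eq:y}, $\epsilon$ is determined by the classical
$r$--matrix $r$.

\subsection{The generators}\label{ss:X}

\begin{proposition}
There are unique elements $X^\pm\in\cU$ of weights $\pm\alpha$ such that
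\begin{equation}\label{eq:skew}
\Delta_J(X^\pm)=K\ten X^\pm+X^\pm\ten K^{-1}
\end{equation}
$X^-v_+=-Sv_+$ and $X^+X^-v_+=v_+$. Modulo $\hbar$, $X^+=e$ and $X^-=f$.
\end{proposition}
\begin{pf}
By \eqref{eq:ell} and Lemma \ref{ss:tri}, the quotient of the non--zero off--diagonal
entry of $(\ell_{ab})$ by $y_\epsilon$ is a solution $Y^\epsilon\in\cU$ of
\eqref{eq:skew}, of weight $\epsilon\alpha$.

The element $\R_{21}^{-1}$ also satisfies \eqref{eq:cable} and \eqref{eq:YB}, and
\ref{ss:tri} applies to it with $-\hbar$ in place of $\hbar$. Modulo $\hbar^2$, it has
$(-y_-,-y_+)$ in place of $(y_+,y_-)$. Its sign is therefore $-\epsilon$, and it yields
a solution $Y^{-\epsilon}$ of \eqref{eq:skew} of weight $-\epsilon\alpha$, with the
same $K$.

On $V$, one has $Y^+=e$, $Y^-=f$, and $Sv_+=-sv_-$ for some $s\in1+\hbar\sfk\fml$. The
elements $X^\pm=s^{\mp1}Y^\pm$ then have the required properties. They are unique by
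Lemma \ref{ss:basic} (1), since these properties prescribe them on basic modules. Their
constant terms are primitive, and thus equal to $e,f$ by Lemma \ref{ss:prim} (1).
\end{pf}

\section{Deformed Chevalley generators}\label{s:gen}

In this section, we show that the elements $X_i^\pm$ satisfy the commutation relations
of the quantum group, and that these determine them up to conjugation.

\subsection{Transport to higher rank}

Let $\F\in\Mns B$ and $i\in B$. Choose $\cG\in\Mns B$ of the form $i\cup\cH$, with
$\cH\in\Mns{B,i}$, and set
\[X^\pm_{i,\F}=\Ad(\Upsilon_{\F\cG})(X_i^\pm)\in\cU_B\]
This is independent of $\cH$, since
$\Upsilon_{i\cup\K,\,i\cup\cH}=\Upsilon_{\K\cH}$ is $\g_i$--invariant. The transitivity
and factorisation of $\Upsilon$ imply that
\begin{equation}\label{eq:compat}
X^\pm_{i,\cG}=\Ad(\Upsilon_{\cG\F})(X^\pm_{i,\F})\aand
X^\pm_{i,\F'\cup\cH}=X^\pm_{i,\F'}
\end{equation}
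for any $\F,\cG\in\Mns B$, and for any $B'\ni i$, $\F'\in\Mns{B'}$ and
$\cH\in\Mns{B,B'}$ respectively. Moreover,
\begin{equation}\label{eq:skewF}
\Delta_\F(X^\pm_{i,\F})=K_i\ten X^\pm_{i,\F}+X^\pm_{i,\F}\ten K_i^{-1}
\end{equation}
Indeed, this follows from \eqref{eq:skew} if $\F=i\cup\cH$, since $J_\F=J_iJ_\cH$ and
$J_\cH$ is $\g_i$--invariant, and in general by conjugating with $\Upsilon_{\F\cG}$,
which commutes with $K_i$.

\subsection{Commutation relations}\label{ss:rel}

Call a family $\{X_i^\pm\}_{i\in B}$ in $\cU_B$ a \emph{Chevalley system} if $X_i^\pm$
has weight $\pm\alpha_i$, $X_i^+=e_i$ and $X_i^-=f_i$ modulo $\hbar$, and
\begin{equation}\label{eq:DJ}
[X_i^+,X_j^-]=\delta_{ij}\,\frac{\sinh(\hbar t_i/2)}{\sinh(\hbar d_i/2)}
\end{equation}

\begin{proposition}
For any $\F\in\Mns B$, $\{X_{i,\F}^\pm\}_{i\in B}$ is a Chevalley system.
\end{proposition}
\begin{pf}
Set $X=X^+_{i,\F}$, $Y=X^-_{j,\F}$, $Z=[X,Y]$ and $G=K_iK_j$. By \eqref{eq:skewF},
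\begin{equation}\label{eq:Z}
\Delta_\F(Z)-G\ten Z-Z\ten G^{-1}
=(e^{c\hbar}-1)\left(K_jX\ten YK_i^{-1}-K_iY\ten XK_j^{-1}\right)
\end{equation}
where $c=(\epsilon_i-\epsilon_j)\iip{\alpha_i}{\alpha_j}/4$.

If $i\neq j$, then $Z=\hbar z$ modulo $\hbar^2$ for some $z\in\A_B$, and the coefficient
of $\hbar$ in \eqref{eq:Z} reads
\[\Delta(z)-1\ten z-z\ten1=c\,(e_i\ten f_j-f_j\ten e_i)\]
The left--hand side is symmetric and the right--hand side antisymmetric, so that $c=0$.
If $Z$ were non--zero, its leading term would then be primitive by \eqref{eq:Z}, and of
weight $\alpha_i-\alpha_j$. This contradicts Lemma \ref{ss:prim} (1).

If $i=j$, then $c=0$, and we may assume that $B=\{i\}$ since the $\Upsilon_{\F\cG}$
commute with $t_i$. The right--hand side $Z'$ of \eqref{eq:DJ} is proportional to
$G-G^{-1}$, and therefore also satisfies $\Delta_i(Z')=G\ten Z'+Z'\ten G^{-1}$. Both $Z$
and $Z'$ act as $h_i$ on basic modules, so that $Z=Z'$ by Lemma \ref{ss:basic} (1).
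\end{pf}

\subsection{Rigidity of Chevalley systems}\label{ss:conj}

\begin{proposition}
Let $\{X_i^\pm\}$ and $\{\wt X_i^\pm\}$ be Chevalley systems in $\cU_B$.
\begin{enumerate}
\item If $W$ is an integrable $\g_B$--module, and $T\in\End(W)\fml$ commutes with $\h_B$
and all $X_i^\pm$, then $T$ commutes with $\g_B$.
\item There is a normalised $u\in\cU_B$ such that $uX_i^\pm u^{-1}=\wt X_i^\pm$ for all
$i\in B$.
\end{enumerate}
\end{proposition}
\begin{pf}
(1) The constant term $T_0$ of $T$ commutes with $\g_B$, and therefore with $\cU_B$. Thus,
$(T-T_0)/\hbar$ satisfies the same assumption as $T$, and we may iterate.

(2) Fix $\lambda\in P_B^+$, and set $L=L(\lambda)$. Let $M_\mu$ be the free
$\sfk\fml$--module on the words $(i_1,\dots,i_n)$ in $B$ such that
$\lambda-\sum_k\alpha_{i_k}=\mu$, and define
\[\pi:M_\mu\to L_\mu\fml,\qquad\pi(i_1,\dots,i_n)=X^-_{i_1}\cdots X^-_{i_n}v_\lambda\]
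This map is onto, since it is so modulo $\hbar$. By \eqref{eq:DJ} and $X_j^+v_\lambda=0$,
one has $X_j^+\pi=\pi\partial_j$, for some maps $\partial_j:M_\mu\to M_{\mu+\alpha_j}$
which do not depend on the Chevalley system.

A non--zero vector in $L_\mu$ is not killed by all monomials of weight $\lambda-\mu$ in
the $e_j$, because $L$ is simple. Taking leading terms, we see that the same holds for
$L_\mu\fml$ and the $X_j^+$. Since $\pi$ is injective on $M_\lambda$, its kernel on $M_\mu$
is therefore the common kernel of the monomials of weight $\lambda-\mu$ in the
$\partial_j$.

It follows that $\pi$ and its analogue $\wt\pi$ have the same kernel, so that
$u\pi=\wt\pi$ defines an automorphism $u$ of each $L_\mu\fml$. It fixes $v_\lambda$, is
equal to $1$ modulo $\hbar$, and intertwines $X_i^\pm$ and $\wt X_i^\pm$. Letting $\mu$
and $\lambda$ vary gives the required element of $\cU_B$.
\end{pf}

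\section{Uniqueness of Coxeter structures}\label{s:main}

In this section, we prove the main theorem, and show that its hypotheses cannot be
omitted.

\subsection{Statement}

\begin{theorem}
Let $\cC$ and $\wt\cC$ be universal braided Coxeter structures on
$\{\intDY{\bo_B}\}_{B\subseteq D}$.
\begin{enumerate}
\item There is a twist $(u,F)$ which carries $\cC$ to $\wt\cC$ if, and only if,
\begin{itemize}
\item[(a)] $r_B=\wt r_B$ for all $B\subseteq D$, and
\item[(b)] $S_i=\wt S_i$ on one--dimensional $\g_i$--modules, for all $i\in D$.
\end{itemize}
\item Any two such twists are related by a unique gauge.
\end{enumerate}
\end{theorem}

Conditions (a) and (b) are necessary by \eqref{eq:transport} and because
$\wt S_i=u_iS_iu_i^{-1}$. Assume conversely that they hold. By (a), the elements $K_i$ are
the same for $\cC$ and $\wt\cC$. We construct the twist in \ref{ss:u}--\ref{ss:S}, and
prove (2) in \ref{ss:gauge}.

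\subsection{Matching the generators}\label{ss:u}

For each connected $B$, fix $\F_0\in\Mns B$. By Propositions \ref{ss:rel} and
\ref{ss:conj}, there is a normalised $u_{\F_0}\in\cU_B$ which conjugates the
$X^\pm_{i,\F_0}$ to the $\wt X^\pm_{i,\F_0}$. For $\F\in\Mns B$, set
$u_\F=\wt\Upsilon_{\F\F_0}u_{\F_0}\Upsilon_{\F\F_0}^{-1}$. For an arbitrary $B$, define
$u_\F$ as the product of these elements over the connected components of $B$. Then, by
\eqref{eq:compat} and the factorisation of $\Upsilon$ and $\wt\Upsilon$,
\begin{align}
\Ad(u_\F)(X^\pm_{i,\F})&=\wt X^\pm_{i,\F}\label{eq:uX}\\
u_\cG\Upsilon_{\cG\F}&=\wt\Upsilon_{\cG\F}u_\F\label{eq:uU}
\end{align}
for all $B\subseteq D$, $i\in B$ and $\F,\cG\in\Mns B$.

\subsection{Matching the associators}\label{ss:F}

Choose $\F\in\Mns B$, and define a normalised element $F_B\in\cU_B^2$ by
\begin{equation}\label{eq:F}
\wt J_\F\,F_B=u_\F\star J_\F
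\end{equation}
By \eqref{eq:skewF} and \eqref{eq:uX}, both $u_\F\star J_\F$ and $\wt J_\F$ conjugate
$\Delta(\wt X^\pm_{i,\F})$ to $K_i\ten\wt X^\pm_{i,\F}+\wt X^\pm_{i,\F}\ten K_i^{-1}$.
Thus, $F_B$ commutes with the $\Delta(\wt X^\pm_{i,\F})$, and is $\g_B$--invariant by
Proposition \ref{ss:conj} (1). Applying $\wt\Upsilon_{\cG\F}\star$ to \eqref{eq:F}, and
using \eqref{eq:uU}, we deduce that $F_B$ is independent of $\F$. The family $\{F_B\}$ is
factorised, since $u$, $J$ and $\wt J$ are multiplicative under $\sqcup$.

The invariance of $F_B$ and $\Phi_B$ implies that
\[\big((\Phi_B)_{F_B}\big)_{\wt J_\F}=(\Phi_B)_{u_\F\star J_\F}
=\Ad(u_\F^{\ten3})\big((\Phi_B)_{J_\F}\big)=1=(\wt\Phi_B)_{\wt J_\F}\]
and therefore that $(\Phi_B)_{F_B}=\wt\Phi_B$.

To see that $F_B$ is symmetric, set $R'=(F_B)_{21}R_BF_B^{-1}$. Both $R_B$ and $R'$ are
invariant and satisfy \eqref{eq:hex} with respect to $\wt\Phi_B$, the latter because
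$(\wt\Phi_B,R')$ is the twist of $(\Phi_B,R_B)$ by $F_B$. Moreover, by \eqref{eq:F}, Lemma
\ref{ss:univ} and (a),
\[R'(\lambda,\mu)/R_B(\lambda,\mu)=\R_\F(\lambda,\mu)/\wt\R_\F(\lambda,\mu)=1\]
If $R'\neq R_B$, the leading term $\rho$ of $R'-R_B$ is thus invariant, and satisfies
$\rho_{1,23}=\rho_{12}+\rho_{13}$ and $\rho(\lambda,\mu)=0$. This contradicts Corollary
\ref{ss:prim}. Hence, $R'=R_B$ and, since $F_B$ commutes with $R_B$, $(F_B)_{21}=F_B$.

\subsection{Matching the relative data}

Let $\cH\in\Mns{B,B'}$. Choose $\F'\in\Mns{B'}$, and define $u_\cH$ by
\begin{equation}\label{eq:urel}
u_{\F'\cup\cH}=u_{\F'}\,u_\cH
\end{equation}
By \eqref{eq:compat} and \eqref{eq:uX}, $u_\cH$ commutes with $X^\pm_{i,\F'}$ for all
$i\in B'$. It is therefore $\g_{B'}$--invariant, by Proposition \ref{ss:conj} (1). By
\eqref{eq:uU}, a different choice $\cG'$ conjugates $u_\cH$ by
$\Upsilon_{\cG'\F'}\in\cU_{B'}$, and so leaves it unchanged. Together with
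\eqref{eq:urel}, this implies that the family $\{u_\cH\}$ is factorised. Thus, $(u,F)$ is
a twist.

Since $u_\cH$ and $J_\cH$ are $\g_{B'}$--invariant, \eqref{eq:F} gives
\[\wt J_{\F'}\wt J_\cH F_B=(u_{\F'}u_\cH)\star(J_{\F'}J_\cH)
=(u_{\F'}\star J_{\F'})(u_\cH\star J_\cH)=\wt J_{\F'}F_{B'}\,(u_\cH\star J_\cH)\]
Similarly, for $\K\in\Mns{B,B'}$, equation \eqref{eq:uU} for $\F'\cup\cH$ and $\F'\cup\K$
gives
\[\wt\Upsilon_{\K\cH}=\Ad(u_{\F'})\big(u_\K\Upsilon_{\K\cH}u_\cH^{-1}\big)
=u_\K\Upsilon_{\K\cH}u_\cH^{-1}\]
This proves \eqref{eq:tw}.

\subsection{Matching the local monodromies}\label{ss:S}

By \eqref{eq:copS} and \eqref{eq:transport}, both $\wt S_i$ and $S_i'=u_iS_iu_i^{-1}$ are
solutions of $\wt\Delta_i(S)=(\wt\R_i)_{21}(S\ten S)$. The element $g=\wt S_i^{-1}S_i'$,
which has weight zero, therefore satisfies $\wt\Delta_i(g)=g\ten g$. It acts as $1$ on
one--dimensional modules by (b). Since $u_i^{-1}v_+$ is a multiple of $v_+$,
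\[S_i'v_+=-u_iX_i^-u_i^{-1}v_+=-\wt X_i^-v_+=\wt S_iv_+\]
so that $g$ fixes $v_+$. By Lemma \ref{ss:basic} (2), $g=1$. This proves (1).

\subsection{Uniqueness of the twist}\label{ss:gauge}

Let now $(u,F)$ be any twist which carries $\cC$ to $\wt\cC$. We claim that it satisfies
\eqref{eq:uX}. For $\F=i$, this follows from \eqref{eq:transport}, the equality
$\wt S_i=u_iS_iu_i^{-1}$, and the uniqueness in Proposition \ref{ss:X}. It then holds for
$\F=i\cup\cH$, since $u_\F=u_iu_\cH$ and $u_\cH$ is $\g_i$--invariant, and for any $\F$ by
\eqref{eq:compat} and the last equation in \eqref{eq:tw}.

Let $(u',F')$ be another such twist. A gauge which takes $(u,F)$ to $(u',F')$ must be
given by
\[a_B=(u'_\F)^{-1}u_\F,\qquad\F\in\Mns B\]
and is thus unique. Conversely, this element commutes with all $X^\pm_{i,\F}$ by the claim,
and is $\g_B$--invariant by Proposition \ref{ss:conj} (1). Replacing $\F$ by $\cG$ conjugates
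it by $\Upsilon_{\cG\F}$, so that it is independent of $\F$. The family $\{a_B\}$ is
factorised because $u$ and $u'$ are. Finally, \eqref{eq:urel} and \eqref{eq:F} hold for both
twists, and yield $u'_\cH=a_{B'}u_\cH a_B^{-1}$ and $F'_B=a_B^{-1}\star F_B$. This completes
the proof of the theorem.\qed

\subsection{Category $\cO$}

The category $\cO^{\hbar,\mathsf{int}}_{\infty,\g_B}$ of \cite[\S15.14]{ATL2} is a full
subcategory of $\intDY{\bo_B}$ which contains every $L(\lambda)\fml$. It therefore gives
rise to the same algebras $\cU_B^n$, and we obtain the following.

\begin{corollary}
The theorem also holds for universal braided Coxeter structures on
$\{\cO^{\hbar,\mathsf{int}}_{\infty,\g_B}\}_{B\subseteq D}$.
\end{corollary}

\remark Since the braid relations were not used, $\cC$ and $\wt\cC$ may correspond to
different labellings of $D$. Note also that (a) was only used to match the signs
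$\epsilon_i$ and the scalars $r_B(\lambda,\mu)$.

\subsection{Examples}\label{ss:examples}

Universal braided Coxeter structures exist by \cite{ATL1,ATL3}. Let $\cC$ be one of them.

\begin{enumerate}
\item {\bf Condition (a) is not automatic.} Replace every $J_\F$ by $(J_\F)_{21}$. This
preserves the equation $(\Phi_B)_{J_\F}=\Phi_{B'}$, as one sees by exchanging its first and
third legs, taking inverses, and using $\Phi_{321}=\Phi^{-1}$. It preserves \eqref{eq:copS}
and the remaining axioms because $\Delta$ and $R_B$ are symmetric. The result is a universal
structure in which $\R_\F$ is replaced by $(\R_\F)_{21}$, and each $\epsilon_i$ by
$-\epsilon_i$. It is therefore not a twist of $\cC$.

\item {\bf Condition (b) is not automatic.} Let $\g\cong\mathfrak{gl}_2$ be the extended
Kac--Moody algebra of type $\mathsf A_1$, and $z\neq0$ a central element. Since $e^{\hbar z}$
is central and group--like, replacing $S$ by $Se^{\hbar z}$ gives a universal structure. It is
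not a twist of $\cC$, because $z$ acts non--trivially on some one--dimensional module.

\item {\bf The twist need not be universal.} Let $\g=\sltwo$. The twist $(e^{\hbar^2h},1)$
preserves $\Phi$ and $J$, and carries $\cC$ to a universal structure $\wt\cC$. By the theorem,
any twist from $\cC$ to $\wt\cC$ has $u=e^{\hbar^2h}a^{-1}$, with $a$ invariant. If $u$ were
universal, $a$ would lie in the centre of $U\sltwo\fml$. By the proof of Lemma \ref{ss:univ},
the coefficient of $\hbar^2$ in $\log a(n\alpha/2)$ would be $n-cn^4$, for some $c\in\sfk$.
This is impossible, since this polynomial is not invariant under $n\mapsto-n-2$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ATL1}
A. Appel, V. Toledano Laredo,
\emph{Coxeter categories and quantum groups},
Selecta Math. (N.S.) {\bf 25} (2019), Paper No. 44. {\sf arXiv:1610.09741}.

\bibitem{ATL2}
A. Appel, V. Toledano Laredo,
\emph{Uniqueness of Coxeter structures on Kac--Moody algebras},
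Adv. Math. {\bf 347} (2019), 1--104. {\sf arXiv:1508.01945}.

\bibitem{ATL3}
A. Appel, V. Toledano Laredo,
\emph{Monodromy of the Casimir connection of a symmetrisable Kac--Moody algebra},
Invent. Math. {\bf 236} (2024), 549--672. {\sf arXiv:1512.03041}.

\bibitem{D}
V. G. Drinfeld, \emph{Quasi--Hopf algebras},
Leningrad Math. J. {\bf 1} (1990), 1419--1457.

\bibitem{E1}
B. Enriquez,
\emph{On some universal algebras associated to the category of Lie bialgebras},
Adv. Math. {\bf 164} (2001), 1--23.

\bibitem{E2}
B. Enriquez,
\emph{A cohomological construction of quantization functors of Lie bialgebras},
Adv. Math. {\bf 197} (2005), 430--479.

\bibitem{FRT}
L. D. Faddeev, N. Yu. Reshetikhin, L. A. Takhtajan,
\emph{Quantization of Lie groups and Lie algebras},
Leningrad Math. J. {\bf 1} (1990), 193--225.

\bibitem{K}
V. G. Kac, \emph{Infinite--dimensional Lie algebras}, 3rd edition,
Cambridge University Press, 1990.

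\bibitem{KL}
D. Kazhdan, G. Lusztig,
\emph{Tensor structures arising from affine Lie algebras. III, IV},
J. Amer. Math. Soc. {\bf 7} (1994), 335--381, 383--453.

\bibitem{L}
G. Lusztig,
\emph{Quantum deformations of certain simple modules over enveloping algebras},
Adv. Math. {\bf 70} (1988), 237--249.

\bibitem{M}
C. Mokler,
\emph{An analogue of a reductive algebraic monoid whose unit group is a Kac--Moody group},
Mem. Amer. Math. Soc. {\bf 174} (2005), no. 823. {\sf arXiv:math/0204246}.

\bibitem{NT1}
S. Neshveyev, L. Tuset,
\emph{Notes on the Kazhdan--Lusztig theorem on equivalence of the Drinfeld category and
the category of $U_q\g$--modules},
Algebr. Represent. Theory {\bf 14} (2011), 897--948. {\sf arXiv:0711.4302}.

\bibitem{NT2}
S. Neshveyev, L. Tuset,
\emph{Symmetric invariant cocycles on the duals of $q$--deformations},
Adv. Math. {\bf 227} (2011), 146--169. {\sf arXiv:0902.2365}.

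\bibitem{PK}
D. H. Peterson, V. G. Kac,
\emph{Infinite flag varieties and conjugacy theorems},
Proc. Nat. Acad. Sci. U.S.A. {\bf 80} (1983), 1778--1782.

\bibitem{TL1}
V. Toledano Laredo,
\emph{Cohomological construction of relative twists},
Adv. Math. {\bf 210} (2007), 375--403.

\bibitem{TL2}
V. Toledano Laredo,
\emph{Quasi--Coxeter algebras, Dynkin diagram cohomology and quantum Weyl groups},
Int. Math. Res. Pap. 2008, Art. ID rpn009. {\sf arXiv:math/0506529}.

\bibitem{Xu}
X. Xu,
\emph{Representations of quantum groups arising from the Stokes phenomenon},
{\sf arXiv:2012.15673}.

\end{thebibliography}
\end{document}
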